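# Face rings with symmetry: Hochster's formula, Lefschetz elements, and lower bounds for centrally symmetric spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sawaske refined Hochster's formula for free actions of abelian groups in characteristic zero, and conjectured an equivariant $g$-theorem. We extend his formula to all group actions on simplicial posets, over any Noetherian ring and with the module structure. We prove his conjecture, for parameters of equal weight, for triangulated manifolds in which distinct vertices of an orbit are at distance at least three. We show that it fails for parameters of unequal weights. Finally, we prove that every centrally symmetric simplicial $(d-1)$-sphere satisfies $g_i\ge\binom di-\binom d{i-1}$ when $d\ge 2i^3$. For $i\ge3$ this was previously known for polytopes.

## 1. Introduction

### Previous results

Hochster's formula expresses the local cohomology of a Stanley–Reisner ring through relative simplicial cohomology. Gräbe [Gr] determined the module structure, and Duval [Du] treated simplicial posets.

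The main theorem of Sawaske [Sa, Theorem 3.1] matches the isotypic components of the two sides, as vector spaces, when a finite abelian group acts freely and the field contains $\mathbb C$. For $\mathbb Z/p$ and parameters of equal weight he deduced an equivariant Schenzel formula [Sa, Theorems 4.2 and 4.8]. Related results are the equivariant formula for Tor of Adams and Reiner [AR] and Gui's character formula for complete simplicial fans [Gu].

Let $\Delta$ have dimension $d-1$, let $R=k[\Delta]$, and let $\Theta=(\theta_1,\dots,\theta_d)$ be a linear system of parameters (l.s.o.p.). Put
$$\Sigma=\Theta R+\sum_j\big((\theta_l:l\neq j)R:\theta_j\big),\qquad \bar A=R/\Sigma .$$
For $\mathbb Z/p$, a superscript $j$ denotes the part of *weight* $j$, on which a fixed generator acts by $\zeta^j$, where $\zeta=e^{2\pi\sqrt{-1}/p}$.

Sawaske asked whether his theorem extends to simplicial posets [Sa, Question 5.1]. He also conjectured [Sa, Conjecture 5.3] that for an orientable homology manifold with a free $\mathbb Z/p$-action there is an $m$ such that
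$$\dim\bar A_{i-1}^{\,j}\le\dim\bar A_i^{\,j+m}\qquad(1\le i\le d/2,\ j\in\mathbb Z/p).\tag{1}$$

A complex with a free involution is called *centrally symmetric* (cs). For a cs sphere and $\Theta$ of weight $1$, the two parts of $\bar A_i$ have dimensions $\frac12\big(h_i\pm\binom di\big)$. In this case the conjecture is equivalent to
$$g_i:=h_i-h_{i-1}\ \ge\ \binom di-\binom d{i-1}\qquad(1\le i\le d/2).\tag{2}$$

Stanley [St1] proved (2) for cs polytopes. Cruickshank, Jackson and Tanigawa [CJT] proved the case $i=2$ for cs pseudomanifolds. The $g$-theorem for spheres [Ad, PP, APP, KX] gives only $g_i\geq 0$, since it uses generic parameters, which are not symmetric. To my knowledge, for each $i\ge3$, inequality (2) was open for cs spheres in every dimension.

### New results

Groups act on cochains by $(\gamma\phi)(c)=\phi(\gamma^{-1}c)$. Let $P$ be a finite simplicial poset with vertex set $V$, and write $V(\sigma)$ for the vertex set of $\sigma\in P$. For $a\in\mathbb N^V$ put
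$$P_a=\{\sigma:\operatorname{supp}a\not\subseteq V(\sigma)\}.$$
Thus $P_0$ is void. For a simplicial complex, $P_a$ is the contrastar of $\operatorname{supp}a$.

**Theorem A.** *Let any group $G$ act on $P$, and let $k$ be a commutative Noetherian ring. Put $Q=k[x_v:v\in V]$ and $\mathfrak m=(x_v:v\in V)$. There is a $G$-equivariant isomorphism of graded $Q$-modules*
$$H^i_{\mathfrak m}(k[P])\cong\bigoplus_{a\in\mathbb N^V}\tilde H^{i-1}(P,P_a;k).$$
*The $a$-summand has degree $-a$. The variable $x_v$ acts on it by the natural map to the $(a-e_v)$-summand if $a_v>0$, and by zero otherwise. The isomorphism comes from an equivariant quasi-isomorphism of complexes. In total degree $-j<0$ it gives*
$$H^i_{\mathfrak m}(k[P])_{-j}\cong\bigoplus_{\sigma}\operatorname{Ind}_{G_\sigma}^G\Big(\operatorname{Sym}^{j-|V(\sigma)|}\big(k^{V(\sigma)}\big)\otimes H^{i-1}(P,\operatorname{cost}\sigma;k)\Big),$$
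*where $\sigma$ runs over orbit representatives of nonempty faces and $\operatorname{cost}\sigma=\{\tau:\tau\not\ge\sigma\}$.*

This contains Sawaske's main theorem and answers his Question 5.1. The inverse character in his statement arises because he lets $\gamma$ act on cochains by pullback, which is our $\gamma^{-1}$.

**Theorem B.** *Let $\Delta$ be Buchsbaum over any field $k$, with any action of a finite group $G$. Suppose that the span of an l.s.o.p., also denoted $\Theta$, is $G$-stable. Then there are isomorphisms of $kG$-modules*
$$H_j(\Theta;R)_i\cong\Lambda^i\Theta\otimes\tilde H^{i-j-1}(\Delta)\quad(j\ge1),\qquad(\Sigma/\Theta R)_i\cong\Lambda^i\Theta\otimes\tilde H^{i-1}(\Delta)\quad(i<d),$$
*where $H_j$ is Koszul homology. Hence, for $i<d$, in the Grothendieck group of $kG$-modules,*
$$[\bar A_i]=\sum_{j=0}^i(-1)^j\Big([\Lambda^j\Theta\otimes R_{i-j}]-[\Lambda^i\Theta\otimes\tilde H^{i-j-1}(\Delta)]\Big).\tag{3}$$

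An $\mathbb F_2$-*homology manifold* is a pure complex in which the link of every nonempty face has the $\mathbb F_2$-homology of a sphere of its own dimension. It is an $\mathbb F_2$-*homology sphere* if this also holds for the empty face. These classes contain all triangulated closed manifolds and all triangulated spheres, respectively.

If the vertices of a complex $L$ are colored, $L_S$ denotes the subcomplex induced on the vertices with colors in $S$.

**Theorem C.** *Let a finite group $G$ act on an $\mathbb F_2$-homology manifold $\Delta$ of dimension $d-1$, with no edge joining two vertices of one orbit. Color the vertices by their orbits, and put*
$$s=\max\{|S|:\tilde H_{|S|-1}((\operatorname{lk}v)_S;\mathbb F_2)\neq0\text{ for some vertex }v\}.$$
*Over $\mathbb C$, for generic $G$-invariant linear forms $\theta_1,\dots,\theta_d,\ell$, the equivariant map $\ell:\bar A_{i-1}\to\bar A_i$ is injective for $1\le i\le(d-s)/2$.*

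*If distinct vertices of each orbit are at distance at least $3$, then $s=0$. In that case, for a free action of $\mathbb Z/p$, the inequalities (1) hold for every $m$ and every l.s.o.p. of weight $m$.*

The conjecture does not specify $\Theta$. Example 4 shows that it is false if the parameters may have different weights.

**Theorem D.** *Let $\Delta$ be a cs $\mathbb F_2$-homology sphere of dimension $d-1$, and let $1\le i\le d/2$.*

1. *If $d\ge2i^3-i^2-2$, then $g_i(\Delta)\ge\binom di-\binom d{i-1}$.*
2. *For any $d$, if no $d-2i+2$ antipodal pairs of vertices induce the boundary of a cross-polytope, then $g_i(\Delta)\ge\binom{d+1}i$.*

The bound in part 1 is attained by the cross-polytope. It applies to $g_3$ for $d\ge43$ and to $g_4$ for $d\ge110$. I do not prove (2) in the remaining range, nor the equal-weight case of (1) in full generality.

Theorems A and B are obtained by carrying out known arguments equivariantly. The main new ideas are in Theorems C and D. We determine what survives of characteristic $2$ anisotropy when the parameters are symmetric. We then control the failure of the Lefschetz property using cup products in group cohomology and the Erdős–Ko–Rado theorem.

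We use the following standard facts from [St3].

- A sequence of $d$ linear forms is an l.s.o.p. if and only if its coefficient columns on each face are independent.
- An Artinian reduction of a Stanley–Reisner ring is spanned by the squarefree face monomials $x_\sigma$.
- For a homology $(d-1)$-sphere, an Artinian reduction has Hilbert function $h$ and satisfies Poincaré duality with top degree $d$. Its top degree is spanned by any facet monomial.

## 2. Proof of Theorem A

The face ring $k[P]$ is an $\mathbb N^V$-graded $Q$-module. It has a $k$-basis of standard monomials $[\sigma,a]$, indexed by the pairs with $V(\sigma)=\operatorname{supp}a$, and
$$x_v[\sigma,a]=\sum_{\tau\ge\sigma,\ V(\tau)=V(\sigma)\cup\{v\}}[\tau,a+e_v]$$
(see [St2, Du]). The group permutes this basis.

Write the Čech complex as
$$\check C^q=\bigoplus_{F\subseteq V,\ |F|=q}\Lambda^q(k^F)\otimes k[P]_{x_F}.$$
Its differential is the sum over $v$ of $e_v\wedge-$ tensored with localization at $x_v$. The diagonal action of $G$ commutes with the differential. The induced action on cohomology is the functorial action on $H_{\mathfrak m}^\bullet$: for each $\gamma\in G$, both come from morphisms of universal $\delta$-functors, and they agree on $H^0_{\mathfrak m}$.

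Let $b\in\mathbb Z^V$. The module $(k[P]_{x_F})_b$ is the direct limit over $n$ of the modules $k[P]_{b+n\mathbf 1_F}$. It is zero unless $b_v\geq0$ for all $v\notin F$. Otherwise it has a basis indexed by the $\sigma$ with $V(\sigma)=F\cup\{v:b_v>0\}$.

Suppose $b_v>0$. For each $F\not\ni v$, localization at $x_v$ is then bijective in degree $b$. So $\check C_b$ is, up to shift, the cone of an isomorphism, and is acyclic. The sum $\check C^+$ of the $\check C_b$ over all $b$ with a positive coordinate is therefore an acyclic $G$-stable complex of $Q$-submodules.

Now suppose $b=-a$ with $a\in\mathbb N^V$. Then $\check C_b$ is the direct sum of the lines $\Lambda^{|V(\sigma)|}(k^{V(\sigma)})\otimes[\sigma]$ over $\sigma\notin P_a$. These are the orientation lines of the cells $\sigma$, and the differential is the cellular coboundary. Hence
$$\check C^\bullet/\check C^+=\bigoplus_a\tilde C^{\bullet-1}(P,P_a;k),$$
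compatibly with $G$. Multiplication by $x_v$ sends $[\sigma]$ to $[\sigma]$ if $a_v>0$, and lands in $\check C^+$ if $a_v=0$. Thus $\check C\to\check C/\check C^+$ is the required quasi-isomorphism.

For $a\ne0$, every $\tau\notin P_a$ lies above exactly one $\sigma$ with $V(\sigma)=\operatorname{supp}a$. So $\tilde C(P,P_a)$ is the direct sum of the complexes $C(P,\operatorname{cost}\sigma)$ over these $\sigma$. For fixed $\sigma$, the vectors $a$ with support $V(\sigma)$ and sum $j$ correspond $G_\sigma$-equivariantly to the monomials of degree $j-|V(\sigma)|$ in $V(\sigma)$. Grouping the faces into orbits gives the last formula. ∎

## 3. Proof of Theorem B

We use the partition complex of Adiprasito and Yashfe [AY]:
$$\Pi^q=\bigoplus_{\sigma\in\Delta,\ |\sigma|=q}\Lambda^q(k^\sigma)\otimes k[\operatorname{st}\sigma]\qquad(q\ge0).$$
Its differential is given by $e_v\wedge-$ and restriction, and $\Pi^0=R$.

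The part belonging to a monomial with support $\tau$ is the augmented cochain complex of $\operatorname{st}\tau$, which is acyclic if $\tau\neq\emptyset$. Hence projection to degree zero is an equivariant quasi-isomorphism $\Pi^\bullet\to\tilde C^{\bullet-1}(\Delta)$, where the variables act by zero on the target.

Let $T$ be the part of internal degree $i$ in the tensor product of $\Pi$ with the Koszul complex on $\Theta$. Here $\Lambda^j\Theta$ has cohomological degree $-j$ and internal degree $j$. The quasi-isomorphism gives
$$H^n(T)\cong\Lambda^i\Theta\otimes\tilde H^{n+i-1}(\Delta).$$

Let $T'\subseteq T$ be the subcomplex with $q\geq1$. Stars of nonempty faces are Cohen–Macaulay of dimension $d-1$, so $\Theta$ is a regular sequence on their face rings. Therefore $H^n(T')=0$ for $n\le0$, and $H^1(T')$ embeds in $\bigoplus_v(k[\operatorname{st}v]/\Theta)_i$.

The quotient $T/T'$ is the Koszul complex of $R$ in degree $i$. The long exact sequence gives $H_j(\Theta;R)_i\cong H^{-j}(T)$ for $j\ge1$. It also identifies $H^0(T)$ with the kernel of the restriction map
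$$\rho_i:(R/\Theta R)_i\longrightarrow\bigoplus_v(k[\operatorname{st}v]/\Theta)_i .$$

If $\theta_jf\in(\theta_l:l\ne j)$, then by regularity $f\in(\theta_l:l\ne j)$ in every vertex star. So $(\Sigma/\Theta R)_i\subseteq\ker\rho_i$. Murai, Novik and Yoshida [MNY] proved that $\dim(\Sigma/\Theta R)_i=\binom di\dim\tilde H^{i-1}(\Delta)$ for $i<d$. Comparing dimensions,
$$(\Sigma/\Theta R)_i=\ker\rho_i\qquad(i<d).\tag{4}$$
This proves the isomorphisms. Formula (3) follows by taking the Euler characteristic of the Koszul complex. ∎

## 4. Colored parameters in characteristic two

Let $\kappa$ be a proper coloring of the vertices of a complex, with any number of colors. For a color $c$ and a set of colors $T$, put
$$y_c=\sum_{\kappa(v)=c}x_v,\qquad y_T=\prod_{c\in T}y_c .$$
*Generic colored forms* are forms $\theta_l=\sum_cp_{lc}y_c$ whose coefficients are independent indeterminates over $\mathbb F_2$.

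We use the following identity, conjectured by Papadakis and Petrotou [PP] and proved by Karu and Xiao [KX, Theorem 4.1].

> Let $L$ be an $\mathbb F_2$-homology sphere of dimension $e-1$, with fully generic parameters $\sum_va_{lv}x_v$, $1\le l\le e$. Normalize the top-degree functional on the Artinian reduction by $\deg x_\sigma=1/\det_\sigma$, where $\det_\sigma$ is the minor of $(a_{lv})$ on the facet $\sigma$. Then for any vertices $v_1,\dots,v_e$ and any monomial $M$ of degree $e$,
> $$\partial_{a_{1v_1}}\cdots\partial_{a_{ev_e}}\deg M=\Big(\deg\sqrt{x_{v_1}\cdots x_{v_e}M}\Big)^2.\tag{5}$$
> The right side is zero if the monomial under the root is not a square.

**Lemma 1.** *Let $L$ be a properly colored $\mathbb F_2$-homology sphere of dimension $2i-2$. For every set $T$ of $i$ colors, $y_T$ lies in the ideal generated by $2i$ generic colored forms.*

*Proof.* Put $e=2i-1$, and call the forms $\theta_1,\dots,\theta_e$ and $\ell=\sum t_cy_c$. Since the coloring is proper, the $\theta_l$ form an l.s.o.p. Let $A$ be the Artinian reduction.

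We first specialize (5). Let $D$ be the ring obtained from $\mathbb F_2[a_{lv}]$ by inverting all facet minors. Over every residue field of $D$, the degree $e$ part of the reduction is spanned by a fixed facet monomial. By Nakayama's lemma the same holds over $D$, so every $\deg M$ lies in $D$. We may therefore substitute $a_{lv}=p_{l\kappa(v)}$, and we obtain a nonzero functional $\deg$ on $A_e$. By the chain rule, $\partial_{p_{lc}}$ corresponds to $\sum_{\kappa(v)=c}\partial_{a_{lv}}$.

Write $T=\{c_1,\dots,c_i\}$ and set
$$\partial=\partial_{p_{1,c_1}}\prod_{h=2}^i\partial_{p_{2h-2,c_h}}\partial_{p_{2h-1,c_h}}.$$
Let $M$ be a monomial of degree $i-1$, and expand $\partial\deg(y_{c_1}M^2)$ by (5). Each term involves a choice of two vertices of each color $c_h$. The monomial under the root is a square exactly when the two choices agree for every $h$. Hence
$$\partial\deg(y_{c_1}M^2)=\deg(y_TM)^2 .$$
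In characteristic $2$, squaring is additive and derivations are linear over squares. So
$$\partial\deg(y_{c_1}u^2)=\deg(y_Tu)^2\qquad\text{for all }u\in A_{i-1}.$$

Suppose $\ell u=0$. The values of $\deg$ on monomials do not involve the $t_c$, so
$$0=\partial_{t_{c_1}}\deg(\ell u^2)=\deg(y_{c_1}u^2).$$
Therefore $\deg(y_Tu)=0$. Thus $y_T$ is orthogonal to the kernel of $\ell:A_{i-1}\to A_i$, and Poincaré duality gives $y_T\in\ell A_{i-1}$. ∎

Now let $\Delta$ be a properly colored $\mathbb F_2$-homology manifold of dimension $d-1$, and let $1\le i\le d/2$. Put $N=d+1$. Take generic colored forms $\theta_1,\dots,\theta_N$ over $K=\mathbb F_2(p_{lc})$.

Let $\alpha$ be a face with at most one vertex, and put
$$B^\alpha=K[\operatorname{st}\alpha]/(\theta_1,\dots,\theta_N),\qquad r=N-i-|\alpha| .$$
After eliminating the variable of $\alpha$, if there is one, $B^\alpha$ is a quotient of an Artinian reduction of $K[\operatorname{lk}\alpha]$. So it is spanned by the $x_\sigma$ with $\sigma\in\operatorname{lk}\alpha$.

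The **level** of a nonzero linear functional $\omega$ on $B^\alpha_r$ is the largest $|T|$ such that $\omega(x_\sigma y_T)\neq0$. Here $\sigma\in\operatorname{lk}\alpha$, the color set $T$ is disjoint from $\kappa(\sigma\cup\alpha)$, and $|\sigma|+|T|=r$.

**Lemma 2.** *Every nonzero functional $\omega$ on $B^\alpha_r$ has level $j\le i-1$. Suppose $|T|=j$ and $\omega(x_{\sigma_0}y_T)\ne0$ as above, and put $S=\kappa(\sigma_0)$. Then*
$$\sum_{\sigma\in\operatorname{lk}\alpha,\ \kappa(\sigma)=S}\omega(x_\sigma y_T)\,\sigma$$
*is a nonzero $(|S|-1)$-cycle of $(\operatorname{lk}\alpha)_S$.*

*Proof.* Let $\tau\supseteq\alpha$ be a face with $N-2i$ vertices. Its link is a homology sphere of dimension $2i-2$ and uses no color of $\tau$.

Use the first $N-2i$ forms to clear the columns $\kappa(\tau)$ from the last $2i$ forms. This changes each remaining coefficient by a rational function of the entries in those first rows and in the columns $\kappa(\tau)$. So the new coefficients are still algebraically independent.

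By Lemma 1, for every set $T'$ of $i$ colors disjoint from $\kappa(\tau)$, we have $y_{T'}\in(\theta_1,\dots,\theta_N)$ in $K[\operatorname{st}\tau]$. Multiplication by $x_{\tau\setminus\alpha}$ is a module map $K[\operatorname{st}\tau]\to K[\operatorname{st}\alpha]$. Hence $x_{\tau\setminus\alpha}y_{T'}=0$ in $B^\alpha$.

If $|T|\ge i$, expanding all but $i$ factors of $y_T$ writes $x_\sigma y_T$ as a sum of such elements. So $j\le i-1$.

In the boundary of the displayed chain, a face $\rho$ with colors $S\setminus\{c\}$ has coefficient $\omega(x_\rho y_cy_T)$. This vanishes by maximality of $j$. ∎

## 5. Sawaske's conjecture

**Lemma 3.** *In the setting of Theorem C, for $1\le i\le(d-s)/2$ and every vertex $v$, multiplication by $\ell$ is injective on $(\mathbb C[\operatorname{st}v]/\Theta)_{i-1}$.*

*Proof.* The invariant linear forms are exactly the linear combinations of the $y_c$. Apply Lemma 2 with $\alpha=\{v\}$, so that $r=d-i$. If $B^\alpha_r\ne0$, we obtain a nonzero top-dimensional cycle in $(\operatorname{lk}v)_S$ with $|S|\ge d-2i+1>s$. This contradicts the definition of $s$, so $B^\alpha_r=0$.

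This vanishing says that a certain matrix over $\mathbb Z[p_{lc}]$ is surjective over $K$. One of its maximal minors is then nonzero modulo $2$, hence nonzero. So for generic complex coefficients
$$\big(\mathbb C[\operatorname{st}v]/(\Theta,\ell)\big)_{d-i}=0.$$

An $\mathbb F_2$-homology sphere is also a $\mathbb C$-homology sphere, so $\mathbb C[\operatorname{st}v]/\Theta$ has Poincaré duality with top degree $d-1$. Surjectivity of $\ell$ onto degree $d-i$ is dual to injectivity on degree $i-1$. ∎

*Proof of Theorem C.* The complex $\Delta$ is Buchsbaum over $\mathbb C$. By (4), in degrees below $d$ the ring $\bar A$ embeds in $\bigoplus_v\mathbb C[\operatorname{st}v]/\Theta$. Injectivity of $\ell$ now follows from Lemma 3. This passage from links to the manifold follows the pattern of [NS, AY].

If distinct vertices of each orbit are at distance at least $3$, then $(\operatorname{lk}v)_S$ has at most $|S|$ vertices. It therefore has no nonzero reduced $(|S|-1)$-cycle unless $S=\emptyset$. So $s=0$.

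Finally, let $G=\langle\gamma\rangle=\mathbb Z/p$ act freely. Choose orbit representatives $v$, and define an automorphism $\varphi$ of $R$ by $x_{\gamma^av}\mapsto\zeta^{-am}x_{\gamma^av}$. It sends invariant linear forms to forms of weight $m$. Thus $\varphi(\ell)$ gives injections $\bar A^j_{i-1}\to\bar A^{j+m}_i$ for the l.s.o.p. $\varphi(\Theta)$. By (3), these dimensions are the same for every l.s.o.p. of weight $m$. ∎

**Example 4 (unequal weights).** Let $\mathbb Z/3$ rotate the boundary of a triangle. The linear forms have a basis $u_0,u_1,u_2$ of weights $0,1,2$. Any two of them form an l.s.o.p., because all $2\times2$ minors of the $3\times3$ Fourier matrix are nonzero. The quotient is $\mathbb C[u_a]/(u_a^3)$, where $u_a$ is the omitted form.

Let $\Delta$ be the join of three such triangles. It is a $5$-sphere, and the diagonal action is free. Omit $u_0$ in the first factor, $u_1$ in the second and $u_2$ in the third. Then
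$$\bar A=\mathbb C[u_0,u_1,u_2]/(u_0^3,u_1^3,u_2^3).$$
The weight spaces of $\bar A_2$ have dimensions $(2,2,2)$, and those of $\bar A_3$ have dimensions $(1,3,3)$. So (1) fails at $i=3$ for every $m$.

## 6. Proof of Theorem D

Let $G=\{1,\iota\}$ act freely on the homology sphere $\Delta$. Color the vertices by antipodal pairs, which is a proper coloring. Use the notation of Section 4 with $\alpha=\emptyset$:
$$R=K[\Delta],\qquad A=R/(\theta_1,\dots,\theta_d),\qquad B=A/(\theta_N),\qquad r=d+1-i .$$
All the forms are invariant, so $G$ acts on these rings.

Let $M$ be the kernel of $\theta_N:A_{i-1}\to A_i$. Then
$$g_i=\dim B_i-\dim M.\tag{6}$$
In characteristic $2$, the group $G$ acts trivially on the line $A_d$. So Poincaré duality gives $M\cong B_r^*$ as $KG$-modules.

The module $M$ need not vanish: for the cross-polytope it is all of $A_{i-1}$. We distinguish two cases, according to whether $G$ acts trivially on it.

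### 6.1. Trivial action

The next lemma is the exterior Erdős–Ko–Rado theorem of Scott and Wilmer [SW] and Woodroofe [Wo]. We repeat the argument of [SW], since we need it in characteristic $2$.

**Lemma 5.** *If $2i\le N$ and a subspace $I\subseteq\Lambda^iK^N$ satisfies $I\wedge I=0$, then $\dim I\le\binom{N-1}{i-1}$.*

*Proof.* Order the $i$-subsets $S$ of $\{1,\dots,N\}$ by $\sum_{a\in S}2^a$. The nonzero elements of $I$ have exactly $\dim I$ different leading sets. If $\lambda,\mu\in I$ had disjoint leading sets $S,T$, then $e_{S\cup T}$ would have a nonzero coefficient in $\lambda\wedge\mu$. So the leading sets pairwise intersect. By the Erdős–Ko–Rado theorem [EKR], there are at most $\binom{N-1}{i-1}$ of them. ∎

**Proposition 6.** *If $G$ acts trivially on $B_r$, then $g_i\ge\binom di-\binom d{i-1}$. If $B_r=0$, then $g_i\ge\binom{d+1}i$.*

*Proof.* Let $\Lambda=\Lambda K^N$, and let $\mathcal K=R\otimes\Lambda$ be the Koszul algebra on $\theta_1,\dots,\theta_N$. Give $\Lambda^j$ cohomological degree $-j$ and internal degree $j$. Write $\mathcal K(a)$ for the part of internal degree $a$. The group $G$ acts on this differential graded algebra, trivially on $\Lambda$.

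Since $\theta_1,\dots,\theta_d$ is a regular sequence, $\mathcal K$ has cohomology only in degrees $0$ and $-1$. In internal degree $i$ these two groups are $B_i$ and $M$.

Setting the variables to zero gives an equivariant surjection of differential graded algebras $\mathcal K\to\Lambda$, where $\Lambda$ has zero differential. The group permutes the nonzero monomials of positive degree in $R$ freely. So the kernel is a bounded complex of free $KG$-modules in degrees $\le0$, and its group hypercohomology vanishes in positive degrees.

Since $H^\bullet(G;K)=K[z]$ with $\deg z=1$, we obtain isomorphisms
$$\mathbb H^n(G;\mathcal K(a))\cong\Lambda^a\,z^{n+a}\qquad(n\ge1).\tag{7}$$
They are compatible with cup products.

For $q=1,2$, let $Z_q\subseteq\mathcal K$ be the subcomplex consisting of the cocycles in degree $-q$ and everything in lower degrees. Then:

- $Z_1(i)$ is quasi-isomorphic to $M$ placed in degree $-1$;
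- $\mathcal K(i)/Z_1(i)$ is quasi-isomorphic to $B_i$;
- $Z_1Z_1\subseteq Z_2$, and $Z_2$ is acyclic.

The first two facts and (7) give an exact sequence
$$H^2(G;M)\xrightarrow{\ \phi\ }\Lambda^i\longrightarrow H^1(G;B_i)\longrightarrow H^3(G;M)\xrightarrow{\ \psi\ }\Lambda^i .$$

By the third fact, the cup product of two classes coming from $Z_1$ factors through $\mathbb H(G;Z_2)=0$. By (7), the images of $\phi$ and $\psi$ therefore each satisfy $I\wedge I=0$. Lemma 5 shows that both ranks are at most $\binom d{i-1}$.

The group $H^1(G;B_i)$ is a subquotient of $B_i$. If $G$ acts trivially on $M$, then $\dim H^3(G;M)=\dim M$. Hence
$$\dim B_i\ \ge\ \binom{d+1}i-\operatorname{rk}\phi+\dim M-\operatorname{rk}\psi .$$
By (6),
$$g_i\ge\binom{d+1}i-2\binom d{i-1}=\binom di-\binom d{i-1}.$$
If $M=0$, both ranks vanish and $g_i\ge\binom{d+1}i$. ∎

### 6.2. Nontrivial action

For a set $S$ of colors, let $O(S)$ be the boundary complex of the cross-polytope on the corresponding antipodal pairs. Its facets are the *transversals* of $S$, which contain one vertex of each color in $S$. Call $S$ **full** if $O(S)\subseteq\Delta$.

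Let $\omega\neq0$ be a functional on $B_r$ of level $j$. Let $S,T$ be disjoint color sets with $|S|=r-j$ and $|T|=j$, and let $\sigma$ be a transversal of $S$. Recall that $x_\sigma=0$ if $\sigma$ is not a face.

Replacing $v\in\sigma$ by $\iota v$ changes $\omega(x_\sigma y_T)$ by $\omega(x_{\sigma\setminus v}\,y_{\kappa(v)}y_T)$, which is zero by maximality of $j$. So
$$m(S,T):=\omega(x_\sigma y_T)$$
does not depend on $\sigma$. In particular,
$$m(S,T)\ne0\ \Longrightarrow\ S\text{ is full}.\tag{8}$$

*Proof of Theorem D(2).* If $B_r\ne0$, then Lemma 2 and (8) give a full set of size at least $r-i+1=d-2i+2$. This is excluded by hypothesis. So $B_r=0$, and Proposition 6 applies. ∎

**Lemma 7.** *If $G$ acts nontrivially on $B_r$, then $i\ge2$, and there are disjoint color sets $S,E$ with the following properties:*

- *$|S|+|E|=d+2$ and $|E|\le2i$;*
- *$S$ is full;*
- *for each $c\in E$ there is $S_c\subseteq S$ with $|S\setminus S_c|\le1$ such that $S_c\cup\{c\}$ is full.*

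*Proof.* Choose a functional $\omega$ on $B_r$ that is not invariant, and let $j$ be its level. If $j=0$, then $\omega(x_\sigma)$ depends only on $\kappa(\sigma)$, so $\omega$ would be invariant. Hence $1\le j\le i-1$.

Fix $S$ and $T$ with $m(S,T)\ne0$. By (8), $S$ is full. Let $E_0$ be the union of all $T'$ with $m(S,T')\ne0$.

*Step 1: $|S|+|E_0|\ge d+2$.* Remove one color from $T$ to get $T_0$, and fix a transversal $\sigma$ of $S$. Let $p_c\in K^N$ be the coefficient column of the color $c$. The equations $\omega(x_\sigma y_{T_0}\theta_l)=0$, for $1\le l\le N$, say that
$$\sum_c\omega(x_\sigma y_{T_0}y_c)\,p_c=0 .$$
This dependence is nontrivial, because the removed color has coefficient $m(S,T)$. Any $N$ or fewer columns are independent, so at least $N+1=d+2$ coefficients are nonzero. Every color with a nonzero coefficient lies in $S\cup E_0$, which proves the claim.

Choose $E\subseteq E_0$ of size $d+2-|S|=i+j+1\le2i$.

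*Step 2: the sets $S_c$.* Let $c\in E$, and choose $T_1\not\ni c$ with $m(S,T_1\cup\{c\})\ne0$.

Suppose first that
$$m\big((S\setminus\{a\})\cup\{c\},\ T_1\cup\{a\}\big)\ne0\quad\text{for some }a\in S.$$
By (8) we may take $S_c=S\setminus\{a\}$.

Suppose instead that all these numbers vanish. For a vertex $v$ of color $c$, they are the changes in $\omega(x_\sigma x_vy_{T_1})$ when one vertex of the transversal $\sigma$ of $S$ is replaced by its antipode. So this value is independent of $\sigma$.

The values for $v$ and $\iota v$ add up to $m(S,T_1\cup\{c\})\ne0$. So one of them, say the value for $v$, is nonzero. Then $\sigma\cup\{v\}$ is a face for every transversal $\sigma$ of $S$. Applying $\iota$, so is $\sigma\cup\{\iota v\}$. We may take $S_c=S$. ∎

*Proof of Theorem D(1).* By Proposition 6 we may assume that $G$ acts nontrivially on $B_r$. Take $S$ and $E$ from Lemma 7, and put $X=O(S\cup E)$.

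Call a pair of colors *bad* if both lie in $E$, or if it has the form $\{c,a\}$ with $c\in E$ and $a\in S\setminus S_c$. The number of bad pairs is at most
$$b:=\binom{2i}2+2i=i(2i+1).$$
Each bad pair corresponds to four edges of $X$. Let $Y$ be obtained from $X$ by deleting all faces that contain one of these edges. Every face of $Y$ lies in $O(S)$ or in some $O(S_c\cup\{c\})$. So $Y\subseteq\Delta$.

We now pass to fully generic linear forms $\eta=(\eta_1,\dots,\eta_{d+1})$, with an independent coefficient for every vertex, over a field $K'$ of characteristic $2$. By the Lefschetz theorem for homology spheres ([PP], [KX, Theorem 1.2]), multiplication by $\eta_{d+1}$ is injective from degree $i-1$ to degree $i$ of $K'[\Delta]/(\eta_1,\dots,\eta_d)$. Hence
$$g_i(\Delta)=\dim(K'[\Delta]/\eta)_i\ \ge\ \dim(K'[Y]/\eta)_i .$$

Put
$$F(t)=\frac{(1+t)^d}{1-t}=\sum_aF_at^a,\qquad F_a=\sum_{h=0}^{a}\binom dh .$$
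The ring $K'[X]$ and the rings $K'[\operatorname{st}_Xe]$, for edges $e$, are Cohen–Macaulay of Krull dimension $d+2$. The sequence $\eta$ is regular on each. Their quotients by $\eta$ have Hilbert series $(1+t)^2F(t)$ and $F(t)$, respectively.

The ideal generated by $x_e$ in $K'[X]/\eta$ is a quotient of $K'[\operatorname{st}_Xe]/\eta$, shifted by $2$. The ring $K'[Y]$ is the quotient of $K'[X]$ by at most $4b$ such monomials. Using $(1+t)^2=(1-t)^2+4t$, we get
$$g_i(\Delta)\ \ge\ [t^i]\big((1+t)^2-4bt^2\big)F(t)=\binom di-\binom d{i-1}+4\,(F_{i-1}-bF_{i-2}).$$

For $1\le h\le i-1$ we have $\binom dh\ge\frac{d-i+2}{i-1}\binom d{h-1}$. Summing over $h$ gives
$$F_{i-1}>\frac{d-i+2}{i-1}\,F_{i-2}.$$
The hypothesis $d\ge2i^3-i^2-2$ is equivalent to $\frac{d-i+2}{i-1}\ge b$. So $F_{i-1}>bF_{i-2}$, and the theorem follows. ∎
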